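\documentclass[11pt]{amsproc}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ha}{\mathrm{Ha}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Non-split ordinary primes]{Some Hilbert eigenforms of weights four and six are non-split at infinitely many ordinary primes}
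\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there are Hilbert eigenforms of parallel weight $4$, and of parallel weight $6$, whose Galois representations are ordinary and locally indecomposable at infinitely many primes, as the question of Greenberg and Coleman predicts. The residue characteristics of these primes have lower density as close to one as we please, and the reductions of the representations are wildly ramified there.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $\rho$ be a two-dimensional $p$-adic representation of the absolute Galois group of a number field, and let $I_\fp$ be an inertia group at a prime $\fp\mid p$. We call $\rho$ \emph{ordinary} of weight $k$ at $\fp$ if
\begin{equation}\label{eq:ordinary}
 \rho|_{I_\fp}\cong\begin{pmatrix}1&*\\0&\varepsilon^{1-k}\end{pmatrix},
\end{equation}
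where $\varepsilon$ is the cyclotomic character, and \emph{non-split} if this extension does not split. We normalize the representations of eigenforms as they occur in cohomology. For a form with complex multiplication, \eqref{eq:ordinary} splits. Greenberg (see~\cite{GV}) and Coleman~\cite{Col96} asked whether it is non-split for every other cuspidal eigenform of weight $k\ge2$.

In weight two, the question is treated by Serre--Tate theory; see Hida~\cite{Hid} and Zhao~\cite{Zha}. In higher weight, the results of Ghate and Vatsal~\cite{GV} and their successors~\cite{BGV,CWE,Mak} concern one prime at a time. Modulo $p$, splitting is governed by the companion forms of Gross~\cite{Gro} and Coleman--Voloch~\cite{CV}. For Ramanujan's $\Delta$, even the infinitude of ordinary primes is very recent~\cite{Ord}. To our knowledge, no elliptic or Hilbert eigenform of weight at least four was known to be non-split at infinitely many ordinary primes. We show that such forms exist.

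Fix $k\in\{4,6\}$. Let $\pi\colon\mathcal E\to Y$ be the universal elliptic curve over $\Z[1/2]$ with a basis of its $4$-torsion. Let $B\subset\mathrm{GL}_2(\Z/4\Z)$ be the group of order $32$ consisting of the matrices that are upper triangular modulo $2$. The function
\[
 z\coloneqq-64\,\frac{\eta(2\tau)^{24}}{\eta(\tau)^{24}}=-64q\prod_{n\ge1}(1+q^n)^{24}
\]
is a $B$-invariant unit on $Y$. For odd $N\ge3$, we define the $\mu_N$-cover $Y_N\to Y$ by $s^N=z$, and we put
\[
 H\coloneqq H^1_{\text{\'et}}\bigl(Y_{N,\overline\Q},\Sym^{k-2}R^1\pi_*\Z_p\bigr)^B.
\]
For an injective character $\chi\colon\mu_N\to\overline\Z_p^\times$, let $\rho_\chi$ be the representation of $G_{\Q(\mu_N)}$ on the $\chi$-eigenspace of $H\otimes\overline\Z_p$. It is free of rank two for large $p$. These are the representations that Scholl~\cite{Sch85} attaches to the cusp forms of weight $k$ on the cyclic cover $s^N=z$ of $X_0(2)$.

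\begin{theorem}\label{thm:main}
Let $k\in\{4,6\}$, and let $N\ge3$ be odd. There is a set of primes of upper density $O(N^{-1/10}\log N)$, with an absolute implied constant, such that the following holds for each $p$ outside this set and each $\chi$. At all but at most $6N^{4/5}$ of the primes $\fp\mid p$ of $\Q(\mu_N)$, the representation $\rho_\chi$ is ordinary of weight $k$ and its reduction is wildly ramified.
\end{theorem}

The theorem has content when $p$ has more than $6N^{4/5}$ prime factors in $\Q(\mu_N)$. This holds for every $p\nmid N$ if $(\Z/N\Z)^\times$ has small exponent. With potential automorphy~\cite{BLGGT}, we obtain the eigenforms of the title.

\begin{corollary}\label{cor:Hilbert}
Let $k\in\{4,6\}$ and $0<\delta<1$. There are a totally real field $L$ and a cuspidal Hilbert eigenform $f$ over $L$, of parallel weight $k$ and without complex multiplication, with the following property. For every $p$ outside a set of upper density at most $\delta$, each $p$-adic representation attached to $f$ is ordinary and non-split at some prime of $L$ above $p$. In fact, the local degrees of such primes add up to at least $(1-\delta)[L:\Q]$.
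\end{corollary}

The field $L$ has large degree, and the primes that we find need not have degree one. We obtain nothing for elliptic modular forms, and the question of Greenberg and Coleman remains open in general.

In Section~\ref{sec:matrix}, we construct an integer matrix from the Eichler integrals of the cusp forms on $Y_N$. Section~\ref{sec:upper} extracts a non-singular submatrix $K_T$ and bounds its determinant. In Sections~\ref{sec:Frobenius} and~\ref{sec:lower}, we show that a large power of $p$ divides $\det K_T$ whenever many primes above $p$ fail the conclusion of the theorem. The technique of playing the size of one determinant against rank bounds of the form ``at most $p$'' modulo many primes $p$ is Matsusaka's~\cite{Mat}; see also~\cite{Bac}. The use of monomials at points that collide modulo $p$ is familiar from the determinant method of Heath-Brown~\cite{HB}.

\section{The matrix $\widetilde K_T$}\label{sec:matrix}

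Put $w\coloneqq k-1$ and $\theta\coloneqq q\,\dd/\dd q$. We write $\CT$ for the constant term of a series in fractional powers of $q$. On series without constant term, $\theta^{-w}$ acts termwise. The constants $C_1,C_2,\ldots$ are absolute.

The function $z$ is a Hauptmodul for $\Gamma_0(2)$, with its zero at $\infty$ and its pole at $0$. The forms
\[
 E\coloneqq\frac{\eta(\tau)^{16}}{\eta(2\tau)^8}=1-16q+\cdots,\qquad
 G\coloneqq\frac{\theta z}{z}=1+24q+\cdots
\]
have weights $4$ and $2$ and satisfy $G^2=(1-z)E$. The only zero of $E$ is a simple zero at the cusp $0$. Put $e\coloneqq E$ if $k=4$, and $e\coloneqq EG$ if $k=6$. The weakly holomorphic forms of weight $k$ on $\Gamma_0(2)$ are then the elements of $e\,\C[z,z^{-1}]$.

For $x\in N^{-1}\Z$, we put $z^x\coloneqq s^{Nx}$ and
\[
 f_x\coloneqq e\,z^x=(-64q)^x\sum_{i\ge0}c_i(x)q^i.
\]
This form has order $x$ at $\infty$ and order $1-x$ at $0$, measured on $X_0(2)$. Let $\calI_N$ be the set of fractions in $(0,1)$ with exact denominator $N$. For $\alpha\in\calI_N$ and $x\in\alpha+\Z$, we define
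\begin{equation}\label{eq:y}
 y(x)\coloneqq\CT\bigl(\theta^{-w}(f_\alpha)f_{-x}\bigr),\qquad
 v(x)\coloneqq\begin{pmatrix}y(x-1)\\y(x)\end{pmatrix}.
\end{equation}
Explicitly,
\begin{equation}\label{eq:y-explicit}
 y(\alpha+l)=(-64)^{-l}\sum_{i=0}^{l}\frac{c_i(\alpha)\,c_{l-i}(-\alpha-l)}{(\alpha+i)^w}\in\Q.
\end{equation}

The next recurrences occur for integer $x$ in~\cite{AZ} and~\cite{Zud}. Put
\[
 R(X)\coloneqq\frac{2X+1}{8}\times
 \begin{cases}
 8X^2+8X+5&\text{if }k=4,\\
 8X^4+16X^3+17X^2+9X+2&\text{if }k=6.
 \end{cases}
\]

\begin{lemma}\label{lem:recurrence}
For positive $x\in\calI_N+\Z$, we have $v(x+1)=U(x)v(x)$, where
\[
 U(X)\coloneqq\frac1{(X+1)^w}\begin{pmatrix}0&(X+1)^w\\-X^w&R(X)\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
The form $g\coloneqq G/(ez)$ is weakly holomorphic of weight $2-k$, with orders $-1$ at $\infty$ and $0$ at $0$. For an integer $x$, Bol's identity and the orders at the two cusps give
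\begin{equation}\label{eq:Bol}
 \theta^w(gz^{-x})=-r_{-1}(x)f_{-x-1}-r_0(x)f_{-x}-r_1(x)f_{-x+1},
\end{equation}
where the $r_j$ are polynomials of degree at most $w$. The first two coefficients at $\infty$ give $r_{-1}=(x+1)^w$ and $r_0=-R(x)$. The leading coefficient at the cusp $0$ shows that $r_1$ is a constant multiple of $x^w$. Comparing the coefficients of $x^w$ and using $G^wg/e=(1-z)^2/z$, we find $r_1=x^w$.

After multiplication by $z^x$, each coefficient in~\eqref{eq:Bol} is a polynomial in $x$. The identity therefore holds for $x\in\alpha+\Z$. Multiply it by $\theta^{-w}f_\alpha$ and take constant terms. As $w$ is odd, the left-hand side becomes
\[
 -\CT(f_\alpha gz^{-x})=-\CT(Gz^{\alpha-x-1}).
\]
For $x>0$, the series $Gz^{\alpha-x-1}$ is a multiple of $\theta(z^{\alpha-x-1})$ and has no constant term. Hence $(x+1)^wy(x+1)-R(x)y(x)+x^wy(x-1)=0$.
\end{proof}

\begin{lemma}\label{lem:height}
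For $\alpha\in\calI_N$ and an integer $T\ge1$, there is a positive integer $m_{\alpha,T}$ such that $m_{\alpha,T}\,y(x)$ is an integer of absolute value at most $N^{C_1T}$ for every $x\in\alpha+\Z$ with $x<T$.
\end{lemma}

\begin{proof}
The polynomial $c_i(x)$ is an integer linear combination of the $\binom xj$ with $j\le i$. Since $N^{2j}\binom xj\in\Z$ for $x\in N^{-1}\Z$, we have $N^{2i}c_i(x)\in\Z$. Cauchy's estimate on $|q|=1/2$ gives $|c_i(x)|\le C_2^{i+|x|+1}$.

Let $n$ be the least common multiple of the integers $N(\alpha+i)$ with $0\le i<T$. It is prime to $N$. A prime power $r$ prime to $N$ divides at least $\lfloor T/r\rfloor$ of these integers. Treating $r\le T$ and $r>T$ separately, we see that $n$ divides
\[
 \lcm(1,\ldots,T)\cdot N^{2T}\binom{\alpha+T-1}{T}.
\]
This positive integer is at most $(4N^2)^T$. By~\eqref{eq:y-explicit}, we may take $m_{\alpha,T}=(64N^2)^Tn^w$.
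\end{proof}

\begin{definition}\label{def:K}
Let $T$ be an integer that is large in terms of $N$, and put
\[
 d\coloneqq\lfloor\sqrt N\rfloor,\qquad
 D\coloneqq\left\lfloor\frac{|\calI_N|(T-d)}{d+1}\right\rfloor-wd^2-1.
\]
The rows of $\widetilde K_T$ are indexed by the $x\in\calI_N+\Z$ with $0<x<T$. Its columns are indexed by the pairs $(i,j)$ with $0\le i\le D$ and $0\le j\le d$. For $x\in\alpha+\Z$, its entries are the integers
\begin{equation}\label{eq:matrix}
 (\widetilde K_T)_{x,(i,j)}\coloneqq m_{\alpha,T}^{\,d}\binom{Nx}{i}\,y(x-1)^j\,y(x)^{d-j}.
\end{equation}
\end{definition}

There are $|\calI_N|T$ rows and $|\calI_N|T-O_N(1)$ columns, and $D\le\sqrt N\,T$.

\section{An upper bound for $|\det K_T|$}\label{sec:upper}

\begin{lemma}\label{lem:dense}
Let $\alpha\in\calI_N$, and let $P\in\Q[X,Y_0,Y_1]$ be homogeneous in $(Y_0,Y_1)$. If $P(x,v(x))=0$ for all positive $x\in\alpha+\Z$, then $P=0$.
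\end{lemma}

\begin{proof}
We have $y(\alpha)=\alpha^{-w}$, and $U$ is regular and invertible outside $\{0,-1\}$. Thus $v(x)\ne0$ for $x>0$. Suppose that $P\ne0$. The Zariski closure of the points $(x,y(x)/y(x-1))$ in $\mathbb A^1\times\mathbb P^1$ then has dimension one. Its one-dimensional components dominate $\mathbb A^1$, and they are permuted by the birational map $(X,r)\mapsto(X+1,U(X)r)$.

A power of this map preserves each component. The branch points in $\mathbb A^1$ of the normalization of a component therefore form a finite set that is stable under a non-zero translation. There are thus no such branch points, and the component has degree one over $\mathbb A^1$. We obtain a periodic sequence $r_j\in\mathbb P^1(\C(X))$ with
\begin{equation}\label{eq:Riccati}
 (X+1)^w\,r_{j+1}(X+1)=R(X)-\frac{X^w}{r_j(X)}.
\end{equation}

At $X=\infty$, the matrix $U$ acts by $r\mapsto2-1/r$, whose only periodic point is $1$. Hence $r_j(\infty)=1$ for all $j$. The differences $\Delta_j\coloneqq r_j-r_{j+1}$ satisfy
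\[
 \Delta_{j+1}(X+1)=\frac{X^w}{(X+1)^w}\,\frac{\Delta_j(X)}{r_j(X)r_{j+1}(X)},
\]
so they all have the same leading term at $\infty$. Their sum over a period is zero, and so they all vanish. Thus $r_j=r$ is independent of $j$.

Write $r=p_1/p_0$ with coprime polynomials, and let $\mathbf p$ be the column vector with entries $p_0,p_1$. Then $U(X)\mathbf p(X)=\mu(X)\mathbf p(X+1)$, where $\mu\in\C(X)^\times$ has no zero or pole in $\C\setminus\{0,-1\}$. The first coordinate gives $r(X)=\mu(X)p_0(X+1)/p_0(X)$. Consequently,
\[
 r(X)=1+\gamma/X+O(X^{-2})\qquad\text{with }\gamma\in\Z.
\]
On the other hand, $(X+1)^w+X^w-R(X)=\gamma_0X^{w-2}+O(X^{w-3})$, where $\gamma_0=3/4$ for $k=4$ and $\gamma_0=15/4$ for $k=6$. The coefficient of $X^{w-2}$ in~\eqref{eq:Riccati} gives $\gamma^2+(w-1)\gamma+\gamma_0=0$. No integer $\gamma$ satisfies this equation.
\end{proof}

The first part of the next proof is a difference analogue of Shidlovskii's zero estimate.

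\begin{proposition}\label{prop:upper}
The columns of $\widetilde K_T$ are linearly independent. Deleting $O_N(1)$ rows therefore gives a non-singular square matrix $K_T$. It satisfies
\begin{equation}\label{eq:upper}
 \log|\det K_T|\le C_3N^{3/2}T^2\log N.
\end{equation}
\end{proposition}

\begin{proof}
A relation among the columns gives a non-zero $P\in\Q[X,Y_0,Y_1]$ with $P(x,v(x))=0$ for every row index $x$. Here $\deg_XP\le D$, and $P$ is homogeneous of degree $d$ in $\mathbf Y=(Y_0,Y_1)$. On forms of degree $d$ over $\Q(X)$, we define the semilinear bijection
\[
 (\sigma F)(X,\mathbf Y)\coloneqq F\bigl(X+1,(X+1)^wU(X)\mathbf Y\bigr).
\]
The polynomial $P_j\coloneqq\sigma^jP$ has degree at most $D+jwd$ in $X$. By Lemma~\ref{lem:recurrence}, we have $P_j(x,v(x))=0$ for the row indices $x<T-j$.

Let $\calN$ be the $\Q(X)$-span of all the $P_j$, and let $n\le d+1$ be its dimension. Then $\sigma\calN=\calN$, and $P_0,\ldots,P_{n-1}$ is a basis. Let $\calN_x$ be the space of values at $X=x$ of the elements of $\calN$ that are regular at $x$. It has dimension $n$ over $\Q$. For $x>0$, composition with $U(x)$ maps $\calN_{x+1}$ onto $\calN_x$. Hence, if all of $\calN_x$ vanished at $v(x)$ for one positive $x\in\alpha+\Z$, the same would hold for every such $x$. Since $P\in\calN$, Lemma~\ref{lem:dense} excludes this.

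For each row index $x<T-d$, the forms $P_0(x,\cdot),\ldots,P_{n-1}(x,\cdot)$ therefore lie in a proper subspace of $\calN_x$. A non-zero $n\times n$ minor of the coefficient matrix of $P_0,\ldots,P_{n-1}$ thus has at least $|\calI_N|(T-d)$ roots. Its degree is at most $(d+1)(D+wd^2)$, which is smaller. This contradiction proves the first assertion.

For $x<T$ and $i\le\sqrt N\,T$, we have $\binom{Nx}i\le(3\sqrt N)^{\sqrt NT}$. Together with Lemma~\ref{lem:height}, this bounds every entry by $\exp(C_4\sqrt N\,T\log N)$. Since $K_T$ has at most $NT$ rows, Hadamard's inequality gives~\eqref{eq:upper}.
\end{proof}

\section{The Frobenius matrix}\label{sec:Frobenius}

In this section, $p>\max(N,16)$ is a prime and $W\coloneqq W(\overline\F_p)$. Let $X_N$ be the smooth compactification of $Y_N$ over $\Z_p$, and let $\omega$ be its Hodge bundle. The Kodaira--Spencer map identifies a form $f$ of weight two with the logarithmic differential $f\,\dd q/q$. The logarithmic de Rham complex of $\Sym^{k-2}$ of the Gauss--Manin connection is quasi-isomorphic to the complex
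\[
 \theta^w\colon\omega^{2-k}\longrightarrow\omega^k.
\]
Let $M$ be the $B$-invariant part of its first hypercohomology. Since $H^0(\omega^{2-k})$ and $H^1(\omega^k)$ vanish on both fibres of $X_N$, we have an exact sequence of free $\Z_p$-modules
\[
 0\longrightarrow\Fil^wM=H^0(X_N,\omega^k)^B\longrightarrow M\longrightarrow H^1(X_N,\omega^{2-k})^B\longrightarrow0.
\]

We use the following known results about the crystalline Frobenius $\varphi$ on $M$.

\begin{enumerate}
\item[(F1)] The module $M$ is a Fontaine--Laffaille module~\cite{FL} with weights $0$ and $w$. In particular, $\varphi(\Fil^wM)\subset p^wM$ and $M=\varphi(M)+p^{-w}\varphi(\Fil^wM)$. The exact and fully faithful Fontaine--Laffaille functor sends $M\otimes W$ to the representation of inertia on $H$, compatibly with $\mu_N$. This is Faltings's comparison theorem with coefficients and logarithmic poles~\cite[Theorems~5.3 and~6.2]{Fal}; see also~\cite{FJ}.

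\item[(F2)] Let $\Ha$ be a lift of the Hasse invariant. The canonical subgroup exists wherever $v_p(\Ha)<p/(p+1)$, and it reduces to the kernel of Frobenius~\cite[Chapter~3]{Kat}. If $\psi\colon A'\to A$ is dual to the quotient by this subgroup, put $(Vf)(A,\omega_A)\coloneqq f(A',\psi^*\omega_A)$. On the ordinary locus, $V$ preserves integrality and $Vf\equiv f^p/\Ha^k\pmod p$ in weight $k$. On $B$-invariant forms, $V$ replaces $q$ by $q^p$. We extend $V$ to $Y_N$ by $V(s)=s^p(V(z)/z^p)^{1/N}$, using the binomial series.

\item[(F3)] The first rigid cohomology of the ordinary locus of $Y_{N,\F_p}$, with the same coefficients, is the quotient of the overconvergent sections of $\omega^k$ by the image of $\theta^w$. Frobenius acts on it by $p^wV$~\cite[Section~5]{Col96}; the computation is local and pulls back to the \'etale cover $Y_N$. The restriction map from $M$ commutes with Frobenius~\cite{LST}.
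\end{enumerate}

For $\alpha\in\calI_N$, let $M_\alpha$ be the summand of $M$ on which the group scheme $\mu_N$ acts as it does on $z^\alpha$. Then $\varphi(M_\alpha)\subset M_{\alpha'}$, where $\alpha'$ is the fractional part of $p\alpha$.

Among the forms $f_{\alpha+j}$ with $j\in\Z$, only $f_\alpha$ is holomorphic at both cusps. Thus $f_\alpha$ generates $\Fil^wM_\alpha$, and $M_\alpha/\Fil^wM_\alpha$ is Serre dual to $\Z_pf_{1-\alpha}$. The form $f_{\alpha-1}$ has a single polar term at each cusp above $\infty$. As $\alpha-1$ is a $p$-adic unit, this term has an integral primitive under $\theta^w$, so $f_{\alpha-1}$ defines a class in $M_\alpha$. The widths of the geometric cusps above $\infty$ add up to $16N$. The pairing of this class with $f_{1-\alpha}$ is therefore the unit $\pm16N(\alpha-1)^{-w}$, and $f_\alpha,f_{\alpha-1}$ form a basis of $M_\alpha$. By (F1), we may write
\begin{equation}\label{eq:Frobenius}
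 \begin{aligned}
 p^{-w}\varphi(f_\alpha)&=u_\alpha f_{\alpha'}+b_\alpha f_{\alpha'-1},\\
 \varphi(f_{\alpha-1})&=t_\alpha f_{\alpha'}+a_\alpha f_{\alpha'-1},
 \end{aligned}
 \qquad
 \begin{pmatrix}u_\alpha&b_\alpha\\t_\alpha&a_\alpha\end{pmatrix}\in\mathrm{GL}_2(\Z_p).
\end{equation}

Fix $\chi$. For a prime $\fp\mid p$ of $\Q(\mu_N)$, choose an embedding $\overline\Q\to\overline\Q_p$ that induces it. Then $\chi$ becomes $\zeta\mapsto\zeta^{N\alpha}$ for some $\alpha\in\calI_N$. This sets up a bijection between the primes $\fp\mid p$ and the orbits of $\alpha\mapsto\alpha'$ on $\calI_N$.

\begin{lemma}\label{lem:criterion}
Let $\fo$ be the orbit corresponding to $\fp$. Suppose that $p\nmid a_\alpha$ for every $\alpha\in\fo$, and that $p\nmid b_\alpha$ for some $\alpha\in\fo$. Then $\rho_\chi$ is ordinary of weight $k$ at $\fp$, and its reduction is wildly ramified at $\fp$.
\end{lemma}

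\begin{proof}
The orbit $\fo$ defines an idempotent in $\Z_p[\mu_N]$. It cuts out $M_\fo=\bigoplus_{\alpha\in\fo}M_\alpha\otimes W$ and the corresponding summand $H_\fo$ of $H$. As a representation of inertia, $H_\fo\otimes\overline\Z_p$ is a sum of conjugates of $\rho_\chi$ under automorphisms of the coefficients. It is therefore enough to study $H_\fo$.

Modulo $p$, the map $\varphi$ kills $\Fil^wM_\fo$. It is bijective on the quotient, because the $a_\alpha$ are units. Hence the unit-root submodule $M^0$ of $M_\fo$ is complementary to $\Fil^wM_\fo$. The Fontaine--Laffaille modules $M^0$ and $M_\fo/M^0$ have the single weights $0$ and $w$, respectively. By (F1), inertia acts trivially on a direct summand of the $\Z_p$-module $H_\fo$ of half its rank, and by $\varepsilon^{-w}$ on the quotient. This gives~\eqref{eq:ordinary}.

Suppose that $H_\fo/p$ is tamely ramified. Inertia then acts through a group of order prime to $p$, so the extension splits modulo $p$. By full faithfulness, $M^0/p$ has a complement of weight $w$ in the Fontaine--Laffaille module $M_\fo/p$. This complement must be $\Fil^wM_\fo/p$, which is therefore stable under $p^{-w}\varphi$. Thus $p\mid b_\alpha$ for every $\alpha\in\fo$, contrary to the hypothesis.
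\end{proof}

We next compute the pairings of the classes in~\eqref{eq:Frobenius} with the forms $f_{-x}$. The computation by residues on supersingular annuli follows Coleman and Voloch~\cite{CV}. What matters for us is that, up to a constant factor, the answers depend only on $x$ modulo $p$.

\begin{proposition}\label{prop:periodic}
There are functions $A_p,B_p\colon\F_p\to\overline\F_p$ with the following property. Let $\alpha\in\calI_N$ and $x\in\alpha'+\Z$, with $-1<x<p\alpha$. Then $y(x)$ and $y^*(x)\coloneqq\CT(\theta^{-w}(f_{\alpha'-1})f_{-x})$ are $p$-integral, and in $\overline\F_p$ we have
\begin{align}
 u_\alpha y(x)+b_\alpha y^*(x)&=B_p(x\bmod p),\label{eq:B}\\
 t_\alpha y(x)+a_\alpha y^*(x)&=(\alpha-1)^{-w}A_p(x\bmod p).\label{eq:A}
\end{align}
\end{proposition}

\begin{proof}
Since $p>N$, we have $p\alpha-p<-1$. Hence
\[
 m\coloneqq x+p(1-\alpha)
\]
is an integer with $0<m<p$, and it represents $x$ modulo $p$. The elements of $\alpha'+\Z$ that are divisible by $p$ are those of $p\alpha+p\Z$, and none of them lies in $(-1,p\alpha)$. The exponents by which we divide in $y(x)$ and $y^*(x)$ lie in $[\alpha'-1,x]$, so both numbers are $p$-integral.

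Put $h\coloneqq f_{-x}$. For each cusp or supersingular point $\xi$ of $X_N$ over $\overline\F_p$, we choose a section $H_\xi$ of $\omega^{2-k}$ with $\theta^wH_\xi=h$ on the residue disc, punctured at the cusp if there is one. At a cusp, $h$ has no constant term, and we integrate termwise. At a supersingular point, we take a local coordinate $\nu$ over $W$ and trivialize the even powers of $\omega$ by powers of $\dd\nu$. Then $\theta^w$ is a monic operator of order $w$ in $\dd/\dd\nu$ with coefficients in $W[[\nu]]$. We take the solution
\begin{equation}\label{eq:primitive}
 H_\xi=\sum_{n\ge w}h_n\nu^n,\qquad\text{for which}\quad n!\,h_n\in W\quad\text{and}\quad h_w=\frac{h(0)}{w!}.
\end{equation}
It converges on the whole open disc, since the horizontal sections of the Gauss--Manin connection do.

For an overconvergent section $f$ of $\omega^k$, define
\[
 \Lambda(f)\coloneqq-\frac1{16N}\sum_\xi\Res_\xi(fH_\xi),
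\]
where the residues are taken on boundary annuli. For $g$ of weight $2-k$, the differential $(\theta^wg)H_\xi+gh$ is exact. The residues of $gh$ add up to zero by the residue theorem on wide opens~\cite{Col89}. Thus $\Lambda(\theta^wg)=0$, and (F3) and~\eqref{eq:Frobenius} give
\begin{equation}\label{eq:Lambda}
 \begin{aligned}
 \Lambda(Vf_\alpha)&=u_\alpha\Lambda(f_{\alpha'})+b_\alpha\Lambda(f_{\alpha'-1}),\\
 \Lambda(p^wVf_{\alpha-1})&=t_\alpha\Lambda(f_{\alpha'})+a_\alpha\Lambda(f_{\alpha'-1}).
 \end{aligned}
\end{equation}
We evaluate $\Lambda$ on these four forms.

\emph{The cusps above $0$.} All four forms are holomorphic there, and $H_\xi$ has order $1+x>0$. These cusps contribute nothing.

\emph{The cusps above $\infty$.} Their total contribution to $\Lambda(f)$ is
\[
 -\CT(f\,\theta^{-w}h)=\CT(\theta^{-w}(f)\,h).
\]
For $f_{\alpha'}$ and $f_{\alpha'-1}$, this is $y(x)$ and $y^*(x)$. For $Vf_\alpha=O(q^{p\alpha})$, it is zero because $x<p\alpha$. Finally,
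\[
 \theta^{-w}(p^wVf_{\alpha-1})=V(\theta^{-w}f_{\alpha-1})=(\alpha-1)^{-w}V(z^{\alpha-1})+O(q^{p\alpha}).
\]
Since $V(z^{\alpha-1})\equiv z^{p(\alpha-1)}\pmod p$, the contribution for $p^wVf_{\alpha-1}$ is congruent to
\begin{equation}\label{eq:cusp}
 (\alpha-1)^{-w}\CT(e\,z^{-m}).
\end{equation}

\emph{The supersingular points.} The forms $f_{\alpha'}$ and $f_{\alpha'-1}$ are holomorphic on the disc and contribute nothing. Let $f$ be $f_\alpha$ or $f_{\alpha-1}$. The Hasse invariant has simple zeros, so (F2) gives an expansion
\[
 Vf=\sum_{n\in\Z}\gamma_n\nu^n\qquad(0<v_p(\nu)\le1/2).
\]
As $Vf$ is integral on the ordinary locus, the $\gamma_n$ lie in $W$, and the series reduces to the expansion of $f^p/\Ha^k$. Hence $p\mid\gamma_{-n}$ for $n>k$. An isogeny of degree $p$ acts on differentials by a divisor of $p$, so $v_p(Vf)\ge-k$ throughout the annulus. Hence $v_p(\gamma_{-n})\ge n/2-k$.

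Now $\Res_\xi(Vf\cdot H_\xi)=\sum_{n\ge w}\gamma_{-n-1}h_n$. For $w<n<p$, we have $h_n\in W$ and $p\mid\gamma_{-n-1}$. For $n\ge p$, the assumption $p>16$ gives
\[
 v_p(\gamma_{-n-1}h_n)\ge\frac{n+1}2-k-\frac n{p-1}\ge1.
\]
The residue is therefore integral and congruent to $\gamma_{-k}h(0)/w!$ modulo $p$. In particular, $p^wVf_{\alpha-1}$ contributes zero modulo $p$. For $f=f_\alpha$, the product $\gamma_{-k}h(0)$ reduces to the coefficient of $\nu^{-k}$ in
\[
 \frac{f_\alpha^p\,h}{\Ha^k}=\frac{e^{p+1}}{\Ha^k}\,z^{p\alpha-x}=\frac{e^{p+1}}{\Ha^k}\,z^{p-m}.
\]
Consequently,
\begin{equation}\label{eq:supersingular}
 \Lambda(Vf_\alpha)\equiv\sum_{\xi\text{ supersingular}}\kappa_\xi\,z(\xi)^{p-m}\pmod p,
\end{equation}
where the $\kappa_\xi\in\overline\F_p$ are independent of $\alpha$ and $x$.

For $0\le m<p$, put $A_p(m)\coloneqq\CT(ez^{-m})\bmod p$, and let $B_p(m)$ be the right-hand side of~\eqref{eq:supersingular}. Then \eqref{eq:Lambda}, \eqref{eq:cusp} and~\eqref{eq:supersingular} give~\eqref{eq:B} and~\eqref{eq:A}.
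\end{proof}

\section{A lower bound for $|\det K_T|$}\label{sec:lower}

For $p>\max(N,16)$, we put
\[
 S_p^a\coloneqq\{\alpha\in\calI_N:p\mid a_\alpha\},\qquad
 S_p^b\coloneqq\{\alpha\in\calI_N:p\mid b_\alpha\}.
\]

\begin{lemma}\label{lem:divisibility}
Let $p>\max(N,16,D)$, and let $S$ be $S_p^a$ or $S_p^b$. Then
\[
 v_p(\det K_T)\ge\left(|S|-\frac{NT}p\right)T-p-O_N(1).
\]
\end{lemma}

\begin{proof}
Put $\Phi=A_p$ if $S=S_p^a$, and $\Phi=B_p$ if $S=S_p^b$. Let $\alpha\in S$ satisfy $p\alpha\ge T$; this excludes at most $NT/p$ elements of $S$. The matrix in~\eqref{eq:Frobenius} is invertible, so $t_\alpha$ is a unit in the first case and $u_\alpha$ is a unit in the second. By Proposition~\ref{prop:periodic}, there is a constant $\lambda_\alpha\in\F_p$ such that
\[
 y(x)=\lambda_\alpha\Phi(x\bmod p)\quad\text{in }\overline\F_p
 \qquad(x\in\alpha'+\Z,\ -1<x<T).
\]
For $i\le D<p$, the reduction of $\binom{Nx}i$ depends only on $x$ modulo $p$. By~\eqref{eq:matrix}, each of the $T$ rows of $\widetilde K_T$ with $x\in\alpha'+\Z$ therefore reduces to a multiple of one of the $p$ vectors
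\[
 \left(\binom{Nm}i\Phi(m-1)^j\Phi(m)^{d-j}\right)_{(i,j)}\qquad(0\le m<p).
\]
These vectors do not depend on $\alpha$.

Since $\alpha\mapsto\alpha'$ is injective, $K_T$ has at least $(|S|-NT/p)T-O_N(1)$ rows whose reductions span a space of dimension at most $p$. The valuation of the determinant of an integer matrix is at least its corank modulo $p$, and the lemma follows.
\end{proof}

Let $\mathcal B_N$ be the set of primes $p>\max(N,16)$ for which $\max(|S_p^a|,|S_p^b|)\ge3N^{4/5}$.

\begin{proposition}\label{prop:lower}
Suppose that $N$ exceeds a suitable absolute constant. Let $Q$ be large in terms of $N$, and put $T\coloneqq\lceil QN^{-4/5}\rceil$. Then
\[
 \log|\det K_T|\ge Q\sum_{\substack{p\in\mathcal B_N\\Q/2<p\le Q}}\log p.
\]
\end{proposition}

\begin{proof}
For $Q/2<p\le Q$, we have $D\le\sqrt N\,T<p$ and $NT/p\le3N^{1/5}\le N^{4/5}/2$. If moreover $p\in\mathcal B_N$, then Lemma~\ref{lem:divisibility} gives
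\[
 v_p(\det K_T)\ge\frac52N^{4/5}T-Q-O_N(1)\ge Q.
\]
By Proposition~\ref{prop:upper}, $\det K_T$ is a non-zero integer, so we may sum these bounds over $p$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By enlarging the implied constant, we may assume that $N$ is large. For $Q$ large in terms of $N$, Propositions~\ref{prop:upper} and~\ref{prop:lower} give
\[
 \sum_{\substack{p\in\mathcal B_N\\Q/2<p\le Q}}\log p
 \le\frac{C_3N^{3/2}T^2\log N}{Q}\le2C_3\,Q\,N^{-1/10}\log N.
\]
Summing over dyadic intervals and using the prime number theorem, we find that $\mathcal B_N$ has upper density $O(N^{-1/10}\log N)$.

Let $p>\max(N,16)$ lie outside $\mathcal B_N$. Fewer than $6N^{4/5}$ orbits meet $S_p^a\cup S_p^b$. Lemma~\ref{lem:criterion} applies to every other orbit, for every $\chi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Hilbert}]
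Let $\lambda(n)$ be the exponent of $(\Z/n\Z)^\times$. By Erd\H{o}s, Pomerance and Schmutz~\cite[Theorem~1]{EPS}, we have $\lambda(n)=n^{o(1)}$ along a sequence $n\to\infty$. The power of $2$ dividing $n$ is at most $4\lambda(n)$, so the same holds along a sequence of odd integers $N$. For these $N$, each $p\nmid N$ has at least $|\calI_N|/\lambda(N)=N^{1-o(1)}$ prime factors in $F\coloneqq\Q(\mu_N)$, all of the same degree.

We fix such an $N$, so large that the exceptional set in Theorem~\ref{thm:main} has upper density at most $\delta$, and that $6N^{4/5}\le\delta|\calI_N|/\lambda(N)$. For $p$ outside the exceptional set, the conclusion of the theorem then holds at a proportion at least $1-\delta$ of the primes $\fp\mid p$. For large $p$, the characters $1$ and $\varepsilon^{1-k}$ of $I_\fp$ are distinct modulo $p$. A splitting of~\eqref{eq:ordinary} would therefore split every stable lattice and make its reduction tame. Hence $\rho_\chi$ is non-split at these primes.

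It remains to pass to a Hilbert eigenform. We descend by an involution, as Li, Liu and Long~\cite{LLL} do for other Scholl representations. The Fricke involution of level $2$ sends $z$ to $1/z$, and we lift it by $s\mapsto1/s$. Pull-back along the universal $2$-isogeny, divided by $2^{k/2-1}$, defines an involution $\iota$ of $H\otimes\overline\Q_p$. It commutes with $G_\Q$ and interchanges the eigenspaces of $\chi$ and $\chi^{-1}$. Let $F^+$ be the maximal real subfield of $F$. The $\iota$-invariants in the sum of these two eigenspaces form a two-dimensional representation $r_\chi$ of $G_{F^+}$, whose restriction to $G_F$ is $\rho_\chi\otimes\overline\Q_p$.

The cover $Y_N\to Y$ is totally ramified at every cusp, so the two eigenspaces lie in parabolic cohomology. The $r_\chi$ are thus the realizations of a motive of rank two over $F^+$, with coefficients in $\Q(\mu_N)$, cut out of a Kuga--Sato variety over $X_N$~\cite{Sch85,Sch96}. They form a weakly compatible system, pure of weight $w$. Since $\iota$ interchanges the lines spanned by $f_\alpha$ and $f_{1-\alpha}$, the Hodge type is $(w,0),(0,w)$ at every embedding. The system is therefore regular. It is totally odd, because each complex conjugation interchanges the two Hodge components. It is irreducible, because $w$ is odd and a de Rham character of $G_{F^+}$ has even weight.

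A regular, totally odd, irreducible, weakly compatible system of rank two over a totally real field becomes automorphic over a finite totally real extension~\cite[Theorem~5.4.1]{BLGGT}. We obtain a totally real field $L\supset F^+$ and a cuspidal Hilbert eigenform $f$ of parallel weight $k$ whose representations are the $r_\chi|_{G_L}$.

If $p$ is unramified in $LF$, then $F^+$, $F$ and $L$ have the same inertia groups above $p$. The assertion on ordinary non-split primes, with their local degrees, therefore passes from $\rho_\chi$ to $f$. Finally, $f$ has no complex multiplication, for otherwise its representations would be semisimple on inertia at all large $p$.
\end{proof}

\end{document}
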